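\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{qst}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conv}[theorem]{Convention}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\nmid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\nind{\mathop{\mathpalette\Notind{}}\nolimits}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
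\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cf}{cf}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\seq}{\equiv^{s}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Uniqueness of prime models at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in a stable theory $T$ the $\lam$-prime model over any set is unique for every $\lam\ge\ka_r(T)$, in particular for every $\lam>|T|$. This removes the cofinality assumption from Shelah's uniqueness theorem. We also extend his characterization of $\lam$-prime models to these cardinals, at which they need not be atomic, and show that they are constructible and homogeneous.
\end{abstract}

\section{Introduction}

The algebraic closure of a field $K$ is the only algebraically closed extension of $K$ that embeds over $K$ into all the others. For totally transcendental theories, the existence of such a closure, the prime model over a set, was proved by Morley \cite{Mor}, and its uniqueness by Shelah \cite{Sh72}.

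A stable theory need not have prime models. Existence is restored if one considers only $\lam$-saturated models, for a fixed $\lam>|T|$. The resulting $\lam$-prime models are among the basic tools of stability theory. Any two of them over the same set embed into each other, but they may have proper self-embeddings, so this does not make them isomorphic.

\underline{Problem}: Let $T$ be stable and $\lam>|T|$. Is the $\lam$-prime model over a set $A$ unique up to isomorphism over $A$?

Shelah \cite[IV.4.14, IV.4.18]{Sh:c} gave a positive answer when $\cf\lam\ge\ka(T)$. This covers every $\lam$ if $T$ is superstable, and every $\lam$ of cofinality greater than $|T|$ in general. He showed that a $\lam$-saturated model is then $\lam$-prime over $A$ exactly when it is $\lam$-atomic over $A$ and contains no $A$-indiscernible set of size $\lam^+$. For countable $T$, what remains is the case where $T$ is not superstable and $\lam$ has countable cofinality. An instance is $\lam=\aleph_\omega$ for imperfect separably closed fields.

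As far as we know, the restriction has not been lifted since. The uniqueness of primary models in homogeneous model theory is stated for regular cardinals \cite{HySh}. Chatzidakis \cite{Cha} has an analogue for difference fields with no cofinality assumption, but that theory is supersimple. Blossier, Chatzidakis, Hardouin and Martin-Pizarro \cite{BCHM} apply Shelah's theorem to automorphism groups of fields with operators, and for separably closed fields they assume uncountable cofinality. Uniqueness cannot be taken for granted: ordinary prime models may exist and fail to be unique, even in a stable theory \cite{Sh79}.

We answer the Problem positively for all $\lam$. Recall that $\ka(T)$ is the least infinite cardinal such that every type in finitely many variables does not fork over some subset of its domain of size less than $\ka(T)$, and that $\ka_r(T)\le|T|^+$ is the least regular cardinal $\ge\ka(T)$. In order to include all $\lam\ge\ka_r(T)$ we use strong types, that is, Shelah's notion $\mathbf F^a_\lam$. For $\lam>|T|$ the following notions are the usual ones.

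\begin{de}
\begin{enumerate}
\item A model is \emph{$\lam$-saturated} if it realizes every strong type over a subset of size $<\lam$. It is \emph{$\lam$-prime} over a subset $A$ if, in addition, it embeds elementarily over $A$ into every $\lam$-saturated model containing $A$.
\item $\stp(a/B)$ is \emph{$\lam$-isolated} if $\stp(a/B_0)\vdash\stp(a/B)$ for some $B_0\subseteq B$ with $|B_0|<\lam$. A set is \emph{$\lam$-atomic} over $B$ if this holds for all its finite tuples $a$.
\item A \emph{$\lam$-construction} over $B$ is a sequence $\langle a_i:i<\gamma\rangle$ of finite tuples such that each $\stp(a_i/Ba_{<i})$ is $\lam$-isolated. A set $X$ is \emph{$\lam$-constructible} over $B$ if $BX=Ba_{<\gamma}$ for such a sequence.
\end{enumerate}
\end{de}

The difficulty is that atomicity, on which the back and forth argument rests, is lost at small cofinality.

\begin{ex}
Let $T$ say that $E_n$ ($n<\omega$) are equivalence relations with infinitely many classes, and that any finitely many classes of distinct relations have infinite intersection. Let $\lam=\aleph_\omega$, let $A_n$ be a set of $\aleph_n$ many $E_n$-classes, viewed as imaginaries, and let $A=\bigcup_nA_n$. A $\lam$-saturated model containing $A$ has, for each $n$, an $E_n$-class $c_n\notin A_n$. It therefore has an element $d$ lying in all the $c_n$. No proper subset of $A$ isolates $\stp(d/A)$. So no $\lam$-saturated model is $\lam$-atomic over $A$.
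\end{ex}

We use the following substitute.

\begin{de}
$\tp(d/B)$ is \emph{unavoidable} if it is realized in every $\lam$-saturated model containing $B$. A set is \emph{weakly atomic} over $B$ if all its finite tuples have unavoidable types over $B$.
\end{de}

For countable $T$, the type of $d$ is unavoidable if and only if $d$ occurs in a $\lam$-construction of countable length (Observation \ref{obs:unav}). Our main result, Theorem \ref{th:main}, says that \emph{for every stable $T$ and every $\lam\ge\ka_r(T)$, the $\lam$-prime model over $A$ is unique, and it is the only $\lam$-saturated model which is weakly atomic over $A$ and contains no $A$-indiscernible set of size $\lam^+$}.

\medskip

Here is the plan of the paper.

Section 2 contains the background on forking and constructions, and the easy direction of the characterization.

In Section 3 we prove two lemmas on independence. The first of them, the Doubling Lemma, allows us to argue with orthogonality although regular types are not available.

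Section 4 is the heart of the proof. We show there that weak atomicity of a $\lam$-saturated model survives the addition of fewer than $\lam$ of its elements to the base.

In Section 5 we turn the bound on indiscernible sets into a property of all types over the model.

In Section 6 we carry out the back and forth, draw some conclusions, and show that $\ka_r(T)$ cannot be replaced with $\ka(T)$ in the characterization.

The overall scheme, a bound on dimensions followed by a back and forth, is Shelah's. Since we cannot assume atomicity, we prove all the steps, and his theorem is not used.

\section{Constructions and unavoidable types}

\begin{conv}
$T$ is a complete stable theory, and we work in the monster model $\mathcal C$ of $T^{eq}$. We let $\ka=\ka_r(T)$ and fix $\lam\ge\ka$. A set is \emph{small} if it has size $<\lam$. The letters $a,b,\dots$ denote finite tuples, and sets are enumerated when necessary.
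\end{conv}

We write $X\seq_BY$ for $\stp(X/B)=\stp(Y/B)$. A \emph{global type} is a complete type over $\mathcal C$ in finitely many variables. It is \emph{based on} $B$ if it does not fork over $B$, and $p|B$ then denotes its restriction to $\acl(B)$. The global nonforking extension of $\stp(a/B)$ is denoted by $[a/B]$.

Two strong types over $B$ are \emph{almost orthogonal} if any realizations of them are independent over $B$. Global types $p,q$ are \emph{orthogonal}, $p\perp q$, if $p|B$ and $q|B$ are almost orthogonal whenever both are based on $B$. Note that
\[
\stp(X/B)\vdash\stp(X/BY)
\]
holds if and only if $\stp(X/B)$ and $\stp(Y/B)$ are almost orthogonal. So this relation is symmetric in $X,Y$ and has finite character. Finally, $Y$ \emph{dominates} $Z$ over $B$ if $G\ind_BY$ implies $G\ind_BZ$ for every $G$.

The next two facts are standard; see \cite[Chapters III--V]{Sh:c} or \cite[Chapter 1]{Pil}.

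\begin{fact}\label{f:fork}
\begin{enumerate}
\item The type of a finite tuple has no chain of $\ka$ successive forking extensions. For all $Z,B$ there is $B_0\subseteq B$ with $Z\ind_{B_0}B$, where $|B_0|<\ka$ if $|Z|<\ka$, and $|B_0|\le|Z|$ otherwise. The same bound holds for the number of members of a Morley sequence in $p$ over $E$ that do not realize $p|EZ$.
\item If two strong types are not almost orthogonal, then neither are their nonforking extensions to a larger set. If $p\not\perp q$ are based on a $\ka$-saturated model $M$, then $p|M$ and $q|M$ are not almost orthogonal.
\item If $B\subseteq X$ and $YZ\ind_BX$, then $Y$ dominates $Z$ over $B$ if and only if it does so over $X$. If $Y$ dominates $z$ over $B$ and $p\perp[y/B]$ for every finite $y\subseteq Y$, then $p\perp[z/B]$.
\item If $I$ is an $A$-indiscernible set and $I_0\subseteq I$ is infinite, then the average type $q$ of $I$ is based on $I_0$, and $I\setminus I_0$ is a Morley sequence in $q$ over $AI_0$.
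\end{enumerate}
\end{fact}

\begin{fact}\label{f:con}
Let $\mu\ge\ka$.
\begin{enumerate}
\item If $X\subseteq B$, then every strong type over $X$ in finitely many variables has a realization $a$ such that $\stp(a/XE)\vdash\stp(a/B)$ for some $E\subseteq B$ with $|E|<\ka$. In particular, if $|X|<\mu$ then $\stp(a/B)$ is $\mu$-isolated.
\item Over every set there is a $\mu$-saturated $\mu$-constructible model.
\item If $X$ is $\mu$-constructible over $B$, then $\stp(X/B)$ is realized in every $\mu$-saturated model containing $B$. Hence an elementary map from $B$ into a $\mu$-saturated model $N$ extends to one from $BX$ into $N$.
\end{enumerate}
\end{fact}

\begin{obs}\label{obs:aut}
Let $E\subseteq A$ and $\stp(F/E)\vdash\stp(F/A)$. Then every automorphism $\sigma$ over $\acl(E)$ agrees on $\acl(EF)$ with an automorphism $\tau$ over $A$. In particular $\sigma(p)=\tau(p)$ for every $p$ based on $EF$.
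\end{obs}
\begin{proof}
Both $\acl(EF)$ and its image under $\sigma$ are independent from $A$ over $E$. Now use stationarity.
\end{proof}

Given any sequence $\langle a_i:i<\gamma\rangle$ and a set $B$, choose $U_i\subseteq i$ of size $<\ka$ with $a_i\ind_{Ba_{U_i}}a_{<i}$. Here $a_U=\langle a_j:j\in U\rangle$. Call $U\subseteq\gamma$ \emph{forking closed} if $U_i\subseteq U$ for all $i\in U$. By induction on $i$ and the regularity of $\ka$, every $i$ belongs to a forking closed set of size $<\ka$. So every small set of indices is contained in a small forking closed one.

\begin{lem}\label{l:short}
Let $\mu\ge\ka$, and let $d$ lie in a $\mu$-constructible set over $B$. Then the construction can be chosen of length $<\ka$. If $\cf\mu\ge\ka$, then $\stp(d/B)$ is $\mu$-isolated.
\end{lem}
\begin{proof}
We first recall why isolation descends along nonforking. Let $Y\subseteq X$, $a\ind_YX$, and let $X_0\subseteq X$ of size $<\mu$ isolate $\stp(a/X)$. Choose $Y_0\subseteq Y$ of size $<\mu$ with $X_0\ind_{Y_0}Y$. Given $a'\seq_{Y_0}a$, we may assume $a'\ind_YX$ without changing $\stp(a'/Y)$. Then both $a$ and $a'$ are independent from $X_0$ over $Y_0$. So $a'\seq_{Y_0X_0}a$, and hence $a'\seq_Ya$. Thus $\stp(a/Y)$ is $\mu$-isolated.

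Now let $\langle a_i\rangle$ be the construction, and let $U$ be forking closed of size $<\ka$ with $d\subseteq Ba_U$. By the previous paragraph, $a_U$ is a $\mu$-construction over $B$. If $\cf\mu\ge\ka$, there is $B_1\subseteq B$ of size $<\mu$ such that $d\subseteq B_1a_U$ and $\stp(a_i/B_1a_{U\cap i})\vdash\stp(a_i/Ba_{U\cap i})$ for all $i\in U$. By symmetry and induction, $\stp(B/B_1)\vdash\stp(B/B_1a_U)$. By symmetry again, $\stp(d/B_1)\vdash\stp(d/B)$.
\end{proof}

\begin{obs}\label{obs:unav}
The following are equivalent:
\begin{enumerate}
\item $\tp(d/B)$ is unavoidable;
\item $d\subseteq Ba_{<\gamma}$ for some $\lam$-construction over $B$ of length $\gamma<\ka$;
\item $\stp(d/B)$ is realized in every $\lam$-saturated model containing $B$.
\end{enumerate}
If $\cf\lam\ge\ka$, they hold if and only if $\stp(d/B)$ is $\lam$-isolated.
\end{obs}
\begin{proof}
Under (i), some $B$-conjugate of the model in Fact \ref{f:con}(ii) contains $d$. The rest is Lemma \ref{l:short} and Fact \ref{f:con}(iii).
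\end{proof}

\begin{lem}\label{l:long}
Let $q$ be based on $E\subseteq B$, and let $B$ contain a Morley sequence $J$ in $q$ over $E$ of length $\lam$. If $X$ is $\lam$-constructible over $B$, then $q|B\vdash q|BX$.
\end{lem}
\begin{proof}
We may assume that $E$ is small and, by induction, that $X$ is a tuple $a$ with $\stp(a/B)$ $\lam$-isolated. Let $g\models q|B$, and let $B_0\subseteq B$ be any small set containing $E$ and isolating $\stp(a/B)$. Some $g'\in J$ realizes $q|B_0a$. Choose $a'$ with $a'g'\seq_{B_0}ag$. Then $a'\seq_Ba$, so $ag'\seq_{B_0}a'g'\seq_{B_0}ag$, and $g\ind_EB_0a$. As $B_0$ can include any finite subset of $B$, we get $g\models q|Ba$.
\end{proof}

Indiscernible sets are always sets of distinct finite tuples. The closed sets in the next proof go back to Ressayre's argument for the uniqueness of constructible models; see \cite[Chapter IV]{Sh:c}.

\begin{co}\label{c:nolarge}
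A $\lam$-constructible set $M$ over $A$ contains no $A$-indiscernible set of size $\lam^+$.
\end{co}
\begin{proof}
Let $\langle a_i:i<\gamma\rangle$ be the construction. Choose small $S_i\subseteq i$ such that $\stp(a_i/Aa_{<i})$ is isolated by a subset of $Aa_{S_i}$. Let $U\subseteq\gamma$ be such that $S_j\subseteq U$ for all $j\in U$. We claim that $M$ is $\lam$-constructible over $K=Aa_U$. Let $i\notin U$. For $j\in U$ with $j>i$, and $Y=Aa_{<i}a_{U\cap j}$, we have $\stp(a_j/Y)\vdash\stp(a_j/Ya_i)$, hence $\stp(a_i/Y)\vdash\stp(a_i/Ya_j)$. By induction on $j$ we get $\stp(a_i/Aa_{<i})\vdash\stp(a_i/Ka_{<i})$, which proves the claim.

Suppose that $I\subseteq M$ is $A$-indiscernible of size $\lam^+$, with average $q$. We can choose $U$ as above, of size $\le\lam$, so that $K$ contains $\lam$ members of $I$. Then $q|K\vdash q|KM$ by Fact \ref{f:fork}(iv) and Lemma \ref{l:long}. By Fact \ref{f:fork}(i), some member of $I$ realizes $q|K$. This is impossible, since $q$ is not algebraic.
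\end{proof}

\section{Orthogonality and independence}

Suppose that a set forks with $G$, and that we look at it over two different bases, each independent from $G$. The next lemma says that the two types so obtained are not orthogonal, up to conjugation.

\begin{lem}[\underline{The Doubling Lemma}]\label{l:double}
Let $G\ind_EC$ and $t=[d/EC]$. Assume that for every finite $f\subseteq Cd$ there is $F\supseteq E$ such that
\begin{enumerate}
\item $G\ind_EF$;
\item $t$ is orthogonal to every conjugate of $[f/F]$ over $\acl(E)$.
\end{enumerate}
Then $G\ind_ECd$.
\end{lem}
\begin{proof}
Let $D=Cd$, and let $\langle D_i=C_id_i\rangle$ be a Morley sequence in $\stp(D/EG)$ of length $(|G|+\ka)^+$. It suffices to show that it is independent over $E$. Indeed, some $D_i$ is then independent from $G$ over $E$ by local character, and hence so is $D$. By indiscernibility it is enough to prove $D_n\ind_ED_{<n}$ for $n<\omega$, which we do by induction on $n$.

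Fix a finite $f\subseteq D$ and a corresponding $F$. Let $f_n\subseteq D_n$ be the copy of $f$. Choose $F_n$ such that $D_nF_n\seq_{EG}DF$ and $D_nF_n\ind_{EG}D_{<n}$. By (i),
\begin{equation}\label{e:1}
F_n\ind_ED_{<n}.
\end{equation}
The $C_j$ are independent over $EG$, and each is independent from $G$ over $E$. So $C_{<n}\ind_EG$, and therefore
\begin{equation}\label{e:2}
C_{<n}\ind_ED_nF_n.
\end{equation}

Let $X=F_nC_{<n}$. By \eqref{e:2}, $f_n\ind_{F_n}X$. By \eqref{e:1} and the induction hypothesis, $D_0,\dots,D_{n-1},F_n$ are independent over $E$. So $d_j\ind_{EC_j}Xd_{<j}$ for every $j<n$. The type $[d_j/EC_j]$ is a conjugate of $t$ over $\acl(E)$, so it is orthogonal to $[f_n/F_n]$ by (ii). Using this for $j=0,\dots,n-1$ in turn, we obtain $f_n\ind_{F_n}Xd_{<n}$. Together with \eqref{e:1} this gives $f_n\ind_ED_{<n}$. Since $f$ was arbitrary, we are done.
\end{proof}

Say that $B$ \emph{supports} a global type $s$ if $B$ contains a set $E$ on which $s$ is based, together with a Morley sequence in $s$ over $E$ of length $\ka$. By Fact \ref{f:fork}(i), $s|EB_0$ is then realized in $B$ for every $B_0$ of size $<\ka$. If $s$ is based on a $\ka$-saturated model, then some subset of that model of size $\le\ka$ supports $s$.

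\begin{lem}[\underline{The Product Lemma}]\label{l:prod}
Let $B\subseteq X$. Assume that $B$ supports $s_i$ and $s_i|B\vdash s_i|X$ for all $i<\gamma$. If $e_i\models s_i|Be_{<i}$ for all $i<\gamma$, then $e_{<\gamma}\ind_BX$.
\end{lem}
\begin{proof}
By finite character it is enough to assume that $c=e_{<n}$ is independent from $X$ over $B$, where $n<\omega$, and to show $e_n\ind_Bcm$ for a given finite $m\subseteq X$.

Choose $B_0\subseteq B$ of size $<\ka$ with $ce_nm\ind_{B_0}B$. Since $B$ supports the $s_i$, we can realize $\stp(c/B_0)$ by some $c'\subseteq B$, one term at a time. Both $c$ and $c'$ are independent from $m$ over $B_0$, so $c'\seq_{B_0m}c$. Choose $e'$ with $c'e'\seq_{B_0m}ce_n$ and $e'\ind_{B_0c'm}B$.

Then $e'm\ind_{B_0c'}B$ and $e'\models s_n|B_0c'$. So $e'$ realizes $s_n|B$, and hence $s_n|X$. In particular $e'\ind_{B_0}c'm$. Therefore $e_n\ind_{B_0}cm$, and $e_n\ind_Bcm$ by the choice of $B_0$.
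\end{proof}

\section{Singular cardinals: enlarging the base}

Fix a set $A$. For regular $\lam$ the theorem of this section is immediate, so we make the following assumption up to and including Proposition \ref{p:key}.

\begin{hyp}
$\lam$ is singular. In particular $\ka<\lam$.
\end{hyp}

\begin{de}
A global type $s$ is \emph{light at} a small set $B$ if $s$ is based on $B$, and $s|AE$ is $\lam$-isolated for every small $E\supseteq B$.
\end{de}

This property of the pair $(s,B)$ is preserved by automorphisms over $A$.

\begin{lem}\label{l:light}
If a small set $B$ supports $s$ and $s|B\vdash s|AB$, then $s$ is light at $B$.
\end{lem}
\begin{proof}
Suppose that $E\supseteq B$ is small and $s|AE$ is not $\lam$-isolated. Let $\mu=(|E|+\ka)^+<\lam$. By recursion on $\al<\mu$ we can choose $a_\al\subseteq A$ and $e_\al\models s|Ea_{<\al}$ such that
\[
e_\al\nind_{Ea_{<\al}}a_\al,\qquad e_\al\ind_{Ea_{\le\al}}Ae_{<\al}.
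\]
The second condition, used at the earlier stages, gives $e_{<\al}\ind_{Ea_{<\al}}A$. Used at stage $\al$, it then gives $e_{<\al}\ind_{Ea_{<\al}}a_\al e_\al$. So $\langle e_\al\rangle$ is a Morley sequence in $s$ over $B$. By the Product Lemma it is one over $AB$. By Fact \ref{f:fork}(i), some $e_\al$ realizes $s|AE$, contrary to the first condition.
\end{proof}

We now build a particular $\lam$-saturated model over $A$, in layers. Let $\langle\mu_i:i<\cf\lam\rangle$ be an increasing sequence of regular cardinals with $\mu_0=\ka$ and supremum $\lam$. Let $M_i$ be a $\mu_i$-saturated model, $\mu_i$-constructible over $A\cup\bigcup_{j<i}M_j$. Put $M_*=\bigcup_iM_i$, and let $M^+$ be $\lam$-saturated and $\lam$-constructible over $M_*$.

\begin{lem}\label{l:layers}
\begin{enumerate}
\item For every small $B\subseteq M_0$ there is $E\subseteq A$ with $|E|\le|B|+\ka$ and $\stp(B/E)\vdash\stp(B/A)$.
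\item For every finite $b\subseteq M_*$, the type $[b/M_0]$ is light at some small $B\subseteq M_0$.
\item $M_*$ dominates $M^+$ over $M_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Lemma \ref{l:short}, $M_0$ is $\ka$-atomic over $A$. Take the union of isolating sets for the finite tuples of $B$.

(ii) Let $b\subseteq M_i$ and $s=[b/M_0]$. The model $M_i$ is $\mu_i$-constructible over $M_0$, so $s|B\vdash s|M_0$ for some small $B\subseteq M_0$, by Lemma \ref{l:short}. Enlarge $B$ so that it supports $s$, and apply Lemma \ref{l:light}.

(iii) Let $g\ind_{M_0}M_*$. The type $q=[g/M_0]$ is based on some $E\subseteq M_0$ of size $<\ka$. We can build a Morley sequence in $q$ over $E$ of length $\lam$ whose first $\mu_i$ terms lie in $M_i$, for each $i$. So $q|M_*\vdash q|M^+$ by Lemma \ref{l:long}, and $g\ind_{M_0}M^+$.
\end{proof}

\begin{pr}\label{p:key}
Let $C$ be small, let $Cd$ be weakly atomic over $A$, and let $t=[d/AC]$. Assume that
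\begin{equation}\label{e:stuck}
t|AC\vdash t|ACX\quad\text{for every small $X$ that is $\lam$-constructible over $AC$.}
\end{equation}
Then $\stp(d/AC)$ is $\lam$-isolated.
\end{pr}
\begin{proof}
\emph{Step 1. For every finite $f\subseteq M^+$, the type $t$ is orthogonal to all conjugates of $[f/M_0]$ over $A$.}

By Lemma \ref{l:layers}(iii) and Fact \ref{f:fork}(iii), it is enough to treat $f\subseteq M_*$. Let $s$ be a conjugate of $[f/M_0]$ over $A$, and suppose $t\not\perp s$. By Lemma \ref{l:layers}(i),(ii), there are small sets $B$ and $A_1\subseteq A$ such that $s$ is light at $B$ and $\stp(B/A_1)\vdash\stp(B/A)$. Enlarge $A_1$ so that $t$ is based on $A_1C$. By local character there is a small $Y\supseteq A_1CB$ such that $t|Y$ and $s|Y$ are not almost orthogonal.

Apply Fact \ref{f:con}(i) to the elements of $Y$ one by one. This gives an automorphism $\sigma$ over $\acl(A_1C)$ such that $Y'=\sigma(Y)$ is $\lam$-constructible over $AC$. We have $\sigma(t)=t$. By Observation \ref{obs:aut}, $\sigma$ moves the pair $(s,B)$ as some automorphism over $A$ does, so $s'=\sigma(s)$ is light at $\sigma(B)\subseteq Y'$.

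By Fact \ref{f:fork}(ii), there are $d'\models t|AY'$ and $e\models s'|AY'$ with $d'\nind_{AY'}e$. Since $s'|AY'$ is $\lam$-isolated, $Y'e$ is $\lam$-constructible over $AC$. This contradicts \eqref{e:stuck}.

\smallskip
\emph{Step 2. Choosing the isolating set.}

Let $f\subseteq Cd$ be finite. As $\tp(f/A)$ is unavoidable, $f\subseteq\tau_f(M^+)$ for some automorphism $\tau_f$ over $A$. Choose $F_f\subseteq\tau_f(M_0)$ of size $<\ka$ on which $r_f=[f/\tau_f(M_0)]$ is based. By Lemma \ref{l:layers}(i), there is $E\subseteq A$ of size $\le|C|+\ka$ such that
\[
Cd\ind_EA\qquad\text{and}\qquad\stp(F_f/E)\vdash\stp(F_f/A)\ \text{ for all }f.
\]
Then $t=[d/EC]$ and $r_f=[f/EF_f]$. By Observation \ref{obs:aut}, every conjugate of $r_f$ over $\acl(E)$ is a conjugate over $A$. By Step 1, it is orthogonal to $t$.

\smallskip
\emph{Step 3. $\stp(d/EC)\vdash\stp(d/AC)$.}

By symmetry, we have to show that $G\ind_{EC}d$ for every $G\seq_{EC}A$. Such a $G$ satisfies $G\ind_EC$. It also satisfies $G\ind_EF_f$ for every $f$, because $\stp(F_f/E)$ and $\stp(A/E)$ are almost orthogonal. So the Doubling Lemma applies, with $F=EF_f$, and gives $G\ind_ECd$.
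\end{proof}

From here on, $\lam\ge\ka$ is again arbitrary.

\begin{theorem}[\underline{Base Extension}]\label{th:base}
Let $M\supseteq A$ be $\lam$-saturated and weakly atomic over $A$. Then $M$ is weakly atomic over $AC$ for every small $C\subseteq M$.
\end{theorem}
\begin{proof}
Let $d\subseteq M$. If $\lam$ is regular, then $M$ is $\lam$-atomic over $A$ by Observation \ref{obs:unav}. So $\stp(Cd/A_0)\vdash\stp(Cd/A)$ for some small $A_0\subseteq A$, and $A_0C$ isolates $\stp(d/AC)$.

Let $\lam$ be singular, and let $N\supseteq AC$ be $\lam$-saturated. We consider elementary maps $h\colon AC'\to N$ over $AC$, where $C\subseteq C'\subseteq M$ and $|C'\setminus C|<\ka$, beginning with the identity on $AC$. Suppose that $d\nind_{AC'}X$ for some $X\subseteq M$ that is $\lam$-constructible over $AC'$. Then we extend $h$ to $X$ by Fact \ref{f:con}(iii), but keep only its restriction to $AC'x$, for a \emph{finite} $x\subseteq X$ with $d\nind_{AC'}x$. At limit stages we take unions. By Fact \ref{f:fork}(i), the process stops after fewer than $\ka$ steps. We obtain $h$ and a small $C'$ such that
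\begin{equation}\label{e:inM}
d\ind_{AC'}X\quad\text{for every $X\subseteq M$ that is $\lam$-constructible over $AC'$.}
\end{equation}

We claim that $t=[d/AC']$ satisfies \eqref{e:stuck}, with $C'$ in place of $C$. Otherwise there are a $\lam$-construction $\langle x_i:i\le j\rangle$ over $AC'$ and $d'\models t|Y$ such that $d'\nind_Yx_j$, where $Y=AC'x_{<j}$. By Fact \ref{f:con}(iii), we may apply an automorphism over $\acl(AC')$ and assume $Y\subseteq M$. Then $d\models t|Y$ by \eqref{e:inM}, so we may also assume $d'=d$. Choose a small $Z\subseteq Y$ that isolates $\stp(x_j/Y)$ and satisfies $dx_j\ind_ZY$. Then $d\nind_Zx_j$. Let $x'\subseteq M$ realize $\stp(x_j/Zd)$. We have $x'\seq_Yx_j$, so $x_{<j}x'$ is a $\lam$-construction over $AC'$ inside $M$. But $d\nind_Zx'$ and $d\ind_ZY$ give $d\nind_Yx'$, contradicting \eqref{e:inM}.

By Proposition \ref{p:key}, $\stp(d/AC')$ is $\lam$-isolated. So $h$ extends to $d$, and $N$ realizes $\tp(d/AC)$.
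\end{proof}

\section{Indiscernibles and bounded types}

\begin{de}
Let $A\subseteq M$. A global type $q$ is \emph{bounded} (in $M$ over $A$) if there is $E\subseteq M$ with $|E|\le\lam$ such that $q$ is based on $AE$ and $q|AE\vdash q|M$.
\end{de}

Clearly $E$ can then be replaced with any larger subset of $M$. Our aim is to show that all types based on $M$ are bounded, under the following assumption, which is in force for this section only.

\begin{hyp}
$M\supseteq A$ is $\ka$-saturated and contains no $A$-indiscernible set of size $\lam^+$.
\end{hyp}

\begin{lem}\label{l:dense}
Every nonalgebraic $r$ based on $M$ is nonorthogonal to a bounded type.
\end{lem}
\begin{proof}
Let $r$ be based on $E_0\subseteq M$ with $|E_0|<\ka$. Let $I\subseteq M$ be a maximal Morley sequence in $r$ over $AE_0$, and put $X=AE_0I$. Then $|I|\le\lam$, and $M$ omits $r|X$. By Fact \ref{f:con}(i), $r|X$ extends to a bounded global type $t$.

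Choose $F\subseteq M$ on which $t$ is based, and $E$ with $E_0\subseteq E\subseteq X$ and $X\ind_EF$, both of size $<\ka$. Let $d\subseteq M$ realize $t|EF$. Then $[d/EF]=t$ and $[d/E]=r$. Since $d$ does not realize $r|X$, we have $X\nind_Ed$.

Automorphisms over $\acl(E)$ fix $r$. So if $r\perp t$, then $r$ is orthogonal to all conjugates of $t$ over $\acl(E)$. The Doubling Lemma, with $C=\emptyset$ and $G=X$, would then give $X\ind_Ed$. Hence $r\not\perp t$.
\end{proof}

\begin{lem}\label{l:dom}
Every $e$ is dominated over $M$ by an $M$-independent sequence $X=\langle x_i:i<\gamma\rangle$, where $\gamma<\ka$ and each $[x_i/M]$ is bounded.
\end{lem}
\begin{proof}
For as long as possible, choose $x_i\ind_Mx_{<i}$ with $[x_i/M]$ bounded and $e\nind_{Mx_{<i}}x_i$. This stops at some $\gamma<\ka$. Suppose that the resulting $X$ does not dominate $e$, so that some $g$ satisfies $g\ind_MX$ and $g\nind_Me$.

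Put $Z=eX$, and choose $B_0\subseteq M$ of size $<\ka$ with $Zg\ind_{B_0}M$. Call $g'$ \emph{admissible} if
\[
\tp(g'/B_0Z)=\tp(g/B_0Z)\qquad\text{and}\qquad X\ind_{B_0}Mg'.
\]
The tuple $g$ is admissible. An admissible tuple forks with $Z$ over $B_0$, so it does not lie in $M$. As $\stp(X/B_0)$ is definable, admissibility is a type-definable condition over $MZ$. So by compactness and Fact \ref{f:fork}(i), taking forking extensions for as long as possible, we find an admissible $g'$ and a set $B_1$ of size $<\ka$, with $B_0\subseteq B_1\subseteq M$, such that every admissible realization of $\tp(g'/B_1)$ is independent from $M$ over $B_1$.

By Lemma \ref{l:dense} and Fact \ref{f:fork}(ii), there is $y$ with $[y/M]$ bounded and $y\nind_Mg'$. We may assume $y\ind_{Mg'}Z$, so that $X\ind_Mg'y$. Since $y$ cannot serve as $x_\gamma$, we have $e\ind_{MX}y$, and hence $y\ind_MZ$.

Choose $B_2$ of size $<\ka$ with $B_1\subseteq B_2\subseteq M$ and $Zg'y\ind_{B_2}M$. Then
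\[
y\ind_{B_2}Z,\qquad X\ind_{B_2}g'y,\qquad g'\nind_{B_2}y.
\]
Let $y'\subseteq M$ realize $\stp(y/B_2)$. As $y'\ind_{B_2}Z$, we have $y'\seq_{B_2Z}y$. Choose $g''$ with $g''y'\seq_{B_2Z}g'y$ and $g''\ind_{B_2Zy'}M$. Then $Zg''\ind_{B_2y'}M$. Together with $X\ind_{B_2}g''y'$ and $X\ind_{B_0}B_2$, this gives $X\ind_{B_0}Mg''$. So $g''$ is an admissible realization of $\tp(g'/B_1)$. But it forks with $y'\subseteq M$ over $B_2$, a contradiction.
\end{proof}

\begin{pr}\label{p:bounded}
Every global type $q$ based on $M$ is bounded.
\end{pr}
\begin{proof}
Let $e\models q|M$, let $X$ be as in Lemma \ref{l:dom}, and put $t_i=[x_i/M]$. Choose $E\subseteq M$ of size $\le\lam$ such that $B=AE$ supports each $t_i$, that $t_i|B\vdash t_i|M$ for each $i$, and that $eX\ind_BM$. By Fact \ref{f:fork}(iii), $X$ dominates $e$ over $B$.

Given $e'\models q|B$, choose $X'$ with $e'X'\seq_BeX$. The Product Lemma gives $X'\ind_BM$, and domination gives $e'\ind_BM$. So $q|B\vdash q|M$.
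\end{proof}

\section{Main consequences}

Theorem \ref{th:base} allows fewer than $\lam$ steps of a back and forth. To go further, we pause at sequences of the following kind.

\begin{de}
Let $A\subseteq M$, let $\bar b=\langle b_i:i<\gamma\rangle$ be a sequence of elements of $M$, and put $q_i=[b_i/Ab_{<i}]$. We call $\bar b$ \emph{exhaustive} in $M$ if $q_i|A\bar b\vdash q_i|M$ for all $i<\gamma$.
\end{de}

The empty sequence is exhaustive, and so is the union of a chain of exhaustive sequences ordered by end extension.

\begin{lem}\label{l:exh}
Let $M\supseteq A$ be $\lam$-saturated and weakly atomic over $A$. If $\bar b$ is exhaustive in $M$ and $C\subseteq M$ is small, then $M$ is weakly atomic over $A\bar bC$.
\end{lem}
\begin{proof}
Let $d\subseteq M$, $D=Cd$ and $B=A\bar b$. Choose a small $U\subseteq\gamma$, forking closed for $\bar b$ over $A$, with $D\ind_{Ab_U}B$. Put $X_i=Ab_Ub_{<i}$.

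We claim that $\stp(D/X_i)\vdash\stp(D/X_{i+1})$ for every $i$. This is trivial for $i\in U$, so let $i\notin U$. For $j\in U$ with $j>i$ we have $b_j\ind_{Ab_{<i}b_{U\cap j}}b_i$, because $U$ is forking closed. It follows that $b_i\models q_i|X_i$. If the claim fails at $i$, then $\stp(D/X_i)$ and $q_i|X_i$ are not almost orthogonal. Then neither are their nonforking extensions $\stp(D/B)$ and $q_i|B$. This contradicts $q_i|B\vdash q_i|M$.

By induction we conclude that $\stp(D/Ab_U)\vdash\stp(D/B)$. Now let $N\supseteq BC$ be $\lam$-saturated. By Theorem \ref{th:base} and Observation \ref{obs:unav}, some $d'\subseteq N$ realizes $\stp(d/Ab_UC)$. Then $Cd'\seq_BCd$, so $d'$ realizes $\tp(d/BC)$.
\end{proof}

\begin{theorem}[\underline{Uniqueness and Characterization}]\label{th:main}
Let $T$ be stable, $\lam\ge\ka_r(T)$, and $A$ any set. The following are equivalent for a $\lam$-saturated model $M\supseteq A$:
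\begin{enumerate}
\item $M$ is $\lam$-constructible over $A$;
\item $M$ is $\lam$-prime over $A$;
\item $M$ is weakly atomic over $A$ and contains no $A$-indiscernible set of size $\lam^+$.
\end{enumerate}
Such a model exists, and any two are isomorphic over $A$.
\end{theorem}
\begin{proof}
By Fact \ref{f:con}, a model satisfying (i) exists, and (i) implies (ii). A $\lam$-prime model is weakly atomic by definition, and it embeds over $A$ into a $\lam$-constructible one. So (ii) implies (iii), by Corollary \ref{c:nolarge}. Everything follows once we show that any two $\lam$-saturated models $M,M'$ satisfying (iii) are isomorphic over $A$.

Consider pairs of sequences $\bar b,\bar b'$ of the same length, exhaustive in $M$ and in $M'$ respectively, with $\tp(\bar b/A)=\tp(\bar b'/A)$. These pairs are closed under unions of chains. So it suffices to extend a given pair, of length $\gamma$, to one that includes a prescribed element $c$ of either model.

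We add $b_{\gamma+\al},b'_{\gamma+\al}$ by recursion on $\al<\lam$, keeping the types over $A$ equal. Before step $\al$, each sequence consists of an exhaustive one followed by a small one. So by Lemma \ref{l:exh} we may choose any element of $M$ as $b_{\gamma+\al}$ and find a matching $b'_{\gamma+\al}\in M'$, or the other way around.

Fix pairwise disjoint sets $Z_\al\subseteq\lam\setminus(\al+1)$ of size $\lam$, for $\al<\lam$. At step $0$ we include $c$. After step $\al$, Proposition \ref{p:bounded} provides sets $E_\al\subseteq M$ and $E'_\al\subseteq M'$ of size $\le\lam$, witnessing that
\[
[b_{\gamma+\al}/Ab_{<\gamma+\al}]\quad\text{and}\quad[b'_{\gamma+\al}/Ab'_{<\gamma+\al}]
\]
are bounded in $M$ and in $M'$ respectively. We use the steps in $Z_\al$ to include all elements of $E_\al$ in the first sequence and all elements of $E'_\al$ in the second. At the remaining steps we choose arbitrarily. The two sequences of length $\gamma+\lam$ so obtained are exhaustive, as required.
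\end{proof}

\begin{co}
If $T$ is countable and stable, then for every uncountable $\lam$ there is a unique $\lam$-prime model over every set.
\end{co}

\begin{co}[\underline{Homogeneity}]
Let $M$ be $\lam$-prime over $A$, and let $C,C'\subseteq M$ be small. Then $M$ is $\lam$-prime over $AC$, and every elementary map from $AC$ onto $AC'$ extends to an automorphism of $M$.
\end{co}
\begin{proof}
By Theorem \ref{th:base}, $M$ satisfies Theorem \ref{th:main}(iii) over $AC$ and over $AC'$. Extend the given map to an automorphism $\sigma$ of $\mathcal C$. Then $\sigma(M)$ and $M$ are both $\lam$-prime over $AC'$, so they are isomorphic over $AC'$.
\end{proof}

When atomicity is available for some other reason, Shelah's characterization holds in its original wording, whatever the cofinality of $\lam$. This is the form in which it is needed in \cite{BCHM}, where atomicity comes from the property called (WH).

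\begin{co}
Assume that some $\lam$-saturated model containing $A$ is $\lam$-atomic over $A$. Then a $\lam$-saturated $M\supseteq A$ is $\lam$-prime over $A$ if and only if it is $\lam$-atomic over $A$ and contains no $A$-indiscernible set of size $\lam^+$.
\end{co}
\begin{proof}
Under the assumption, the unavoidable types over $A$ are exactly the $\lam$-isolated ones.
\end{proof}

The usual construction of $\lam$-prime models works for all $\lam\ge\ka(T)$. This range exceeds ours only when $\ka(T)$ is singular, which requires an uncountable language, and then only by the cardinal $\ka(T)$ itself. At that cardinal the characterization can fail.

\begin{ex}
Take sorts $X$ and $Y_n$ ($n<\omega$), and functions $f_{n,i}\colon Y_n\to X$ for $i<\aleph_n$. Let $T$ say that $X$ is infinite and that, for each $n$, any $k$ distinct functions $f_{n,i}$ together map $Y_n$ onto $X^k$ with infinite fibres. Then $T$ has quantifier elimination and is stable, with $\ka(T)=\aleph_\omega$.

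Let $M$ be $\aleph_\omega$-saturated, and suppose that $X^M=\bigcup_nX_n$ with $0<|X_n|\le\aleph_n$. For each $n$ there is $c_n\in Y_n^M$ whose values $f_{n,i}(c_n)$ enumerate $X_n$. But then $M$ omits the type of a new element of $X$ over the countable set $\{c_n:n<\omega\}$. So in every $\aleph_\omega$-saturated model, $X$ is an indiscernible set of size greater than $\aleph_\omega$.
\end{ex}

Our arguments do not decide uniqueness in this boundary case.

\begin{qst}
If $\ka(T)$ is singular, is the $\ka(T)$-prime model over a set unique?
\end{qst}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM}
Thomas Blossier, Zo\'e Chatzidakis, Charlotte Hardouin, and Amador Martin-Pizarro.
\newblock Simplicity of the automorphism group of fields with operators.
\newblock arXiv:2209.10891.

\bibitem[Cha20]{Cha}
Zo\'e Chatzidakis.
\newblock Remarks around the non-existence of difference-closure.
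\newblock arXiv:2004.05592.

\bibitem[HS00]{HySh}
Tapani Hyttinen and Saharon Shelah.
\newblock Strong splitting in stable homogeneous models.
\newblock {\em Ann. Pure Appl. Logic}, 103:201--228, 2000.

\bibitem[Mor65]{Mor}
Michael Morley.
\newblock Categoricity in power.
\newblock {\em Trans. Amer. Math. Soc.}, 114:514--538, 1965.

\bibitem[Pil96]{Pil}
Anand Pillay.
\newblock {\em Geometric Stability Theory}.
\newblock Oxford University Press, 1996.

\bibitem[She72]{Sh72}
Saharon Shelah.
\newblock Uniqueness and characterization of prime models over sets for totally transcendental first-order theories.
\newblock {\em J. Symbolic Logic}, 37:107--113, 1972.

\bibitem[She79]{Sh79}
Saharon Shelah.
\newblock On uniqueness of prime models.
\newblock {\em J. Symbolic Logic}, 44:215--220, 1979.

\bibitem[She90]{Sh:c}
Saharon Shelah.
\newblock {\em Classification Theory and the Number of Nonisomorphic Models}.
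\newblock North-Holland, Amsterdam, second edition, 1990.

\end{thebibliography}

\end{document}
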